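\documentclass[preprint,aps,prd,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{How much of the radiative signal of the $X(3872)$ can come from the $\eta_{c2}$?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has recently been proposed that the $\eta_{c2}(1D)$ charmonium hides under the
$X(3872)$ peak and supplies most of its $J/\psi\gamma$ events. We bound the radiative
widths of the $\eta_{c2}$, at leading order in the quark velocity, for every static
potential whose shape lies between the Coulomb and oscillator forms. Level spacings
replace model wave functions as the input. The main tools are sharp inequalities for the
$1S$--$1D$ quadrupole matrix elements in position and momentum space. With $m_c=1.5$ GeV
and the tensor force included, we find
$\Gamma[J/\psi\gamma]/\Gamma[h_c\gamma]<1.05\%$ and
$1.0<\Gamma[J/\psi\gamma]<7.8$ keV. We also bound $\Gamma[\psi'\gamma]$ for arbitrary
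$S$--$D$ mixing. At the customary mixing angle, the $\eta_{c2}$ can provide at most about
a tenth of the $\psi'\gamma$ signal in $B$ decay. If it is to reconcile the LHCb and
BESIII data, it must produce an $h_c\gamma$ peak in $e^+e^-$ annihilation that is some
fifty times the $J/\psi\pi^+\pi^-$ peak, or more.
\end{abstract}

\maketitle

More than twenty years after its discovery~\cite{Belle03}, the $X(3872)$ remains the main
testing ground for ideas about charmonium near the open-charm threshold. For a while even
its spin and parity were in dispute. A \textsc{BaBar} analysis preferred
$J^{PC}=2^{-+}$~\cite{BaBar10}, which pointed to the missing ${}^1D_2$ charmonium
$\eta_{c2}$. Jia, Sang and Xu~\cite{JSX} then computed
$\eta_{c2}\to J/\psi(\psi')+\gamma$ in five potential models. They found the $\psi'\gamma$
rate far below the data, and drew no firm conclusion from $J/\psi\gamma$. LHCb later
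established $1^{++}$ for the state seen in $J/\psi\pi^+\pi^-$~\cite{LHCb13}.

The $\eta_{c2}$ has now returned to the discussion. LHCb and BESIII disagree on the ratio
of the two radiative modes, and Nakamura~\cite{Nakamura} has suggested that they observe
different mixtures of two states. In his fit the $1^{++}$ state yields most of the
$\psi'\gamma$ events, while an $\eta_{c2}$ at 3874 MeV yields most of the $J/\psi\gamma$
events. The second state hardly decays to $J/\psi\pi^+\pi^-$. This proposal therefore
escapes both the LHCb spin determination and the argument of \cite{JSX}.

The purpose of this paper is to find out how much an $\eta_{c2}$ can contribute to either
radiative mode, without choosing a potential. We work in potential nonrelativistic QCD
(pNRQCD), and replace the numerical overlap integrals of \cite{JSX} by inequalities that
hold throughout an infinite-dimensional class of potentials. We also include the $D$-wave
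admixture in the $J/\psi$. It was set to zero in \cite{JSX}, although it enters at the
same order as the terms retained there.

Our main result is that every $J/\psi\gamma$ decay of the $\eta_{c2}$ is accompanied by at
least about a hundred $h_c\gamma$ decays. The two-state proposal thus requires a large
signal in a channel that can be examined with existing data. We also obtain a lower bound
on the $J/\psi\gamma$ width that is independent of mixing, and an upper bound on the
$\psi'\gamma$ width for every mixing angle.

We begin with the measurements. Let ${\cal R}$ be the ratio of the $\psi'\gamma$ and
$J/\psi\gamma$ yields in the $X(3872)$ peak. In $B$ decay~\cite{LHCb24} and in
$e^+e^-\to\gamma X$~\cite{BES20}, respectively,
\begin{equation}
{\cal R}_B=1.67\pm0.25,\qquad {\cal R}_{ee}<0.59\quad(90\%~{\rm C.L.}).
\label{Rdata}
\end{equation}
Belle and Belle II find an intermediate value, $0.95\pm0.45\pm0.15$~\cite{Belle26}.
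Writing ${\cal P}[f]={\cal B}[B^+\to XK^+]\,{\cal B}[X\to f]$, one has
\begin{subequations}
\label{Pdata}
\begin{align}
{\cal P}[J/\psi\gamma]&=(2.52\pm0.36)\times10^{-6},\\
{\cal P}[D^0\overline D^{*0}]&=(0.97^{+0.23}_{-0.21})\times10^{-4},\\
\textstyle\sum_f{\cal P}[f]&<2.6\times10^{-4}\quad(90\%~{\rm C.L.}),
\end{align}
\end{subequations}
from \cite{Belle26}, \cite{Belle23} and \cite{Belle18}. The last entry comes from a
missing-mass spectrum, and so applies to the sum of two states a few MeV apart. The first
entry and ${\cal R}_B$ imply ${\cal P}[\psi'\gamma]=(4.2\pm0.9)\times10^{-6}$.

On the theoretical side, these transitions were first treated by Sebastian and
coworkers~\cite{Sebastian}. After \cite{JSX} they were recomputed in light-front and
Bethe--Salpeter models~\cite{models,Du}. A quenched lattice calculation gave
$\Gamma[\eta_{c2}\to J/\psi\gamma]=3.8(9)$ keV at a mass of 3.80 GeV~\cite{CLQCD}.
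Kalashnikova and Nefediev~\cite{KN} tested the $2^{-+}$ assignment using an estimated
total width dominated by $h_c\gamma$, and we follow them in making that mode the
yardstick. All these works evaluate particular models or lattice ensembles. We know of no
earlier potential-independent bound on these spin-flip transitions. Our methods draw on
the dipole sum rules used by Jackson~\cite{Jackson}, on Temple's
inequality~\cite{Temple}, and on the convexity and moment techniques of Baumgartner,
Grosse, Martin, Common and Stubbe~\cite{BGM,CMS}.

We first set up the amplitude. The leading Hamiltonian is $H=-\nabla^2/m+V(r)$, where $m$
is the charm mass. Let the photon have momentum ${\bf k}$ and polarization
$\bm\epsilon\equiv\bm\varepsilon^*_\gamma$, and put
${\bf b}=\hat{\bf k}\times\bm\epsilon$. Up to a phase, the pNRQCD Lagrangian of
\cite{BJV} gives the spin-flip operator
$(ee_ck/2m)(\bm\sigma_1-\bm\sigma_2)\cdot{\bf O}$, with
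\begin{align}
{\bf O}={}&c_F\Big[1-\frac{({\bf k}\cdot{\bf r})^2}{8}\Big]{\bf b}
-\frac{c_S}{4m}({\bf k}\cdot{\bf r})\,\bm\epsilon\times\bm\nabla
+\frac{\kappa}{2m^2}\bm\nabla({\bf b}\cdot\bm\nabla)\nonumber\\
&+\frac{rV'}{4m}\hat{\bf r}({\bf b}\cdot\hat{\bf r})
+\frac{1}{4m}({\bf k}\times\bm\nabla)({\bf r}\cdot\bm\epsilon).
\label{operator}
\end{align}
Here $\kappa$ is the anomalous magnetic moment of the quark, $c_F=1+\kappa$ and
$c_S=1+2\kappa$. The last term is the electric dipole coupling combined with the boost of
the recoiling state~\cite{GS,BJV}. We have dropped relativistic corrections that are
orbital scalars, since they cannot connect $D$ to $S$ waves.

The ${}^1D_2$ wave function is $\sqrt{15/8\pi}\,R_D\,\hat r^ih^{ij}\hat r^j$, with $h$
symmetric and traceless. The $n{}^3S_1$ and $1{}^3D_1$ wave functions with polarization
${\bf e}$ are $R_n{\bf e}/\sqrt{4\pi}$ and
$R_D(3\hat{\bf r}\,\hat{\bf r}\cdot{\bf e}-{\bf e})/\sqrt{8\pi}$. Nodeless radial
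functions are taken positive. We call $-\xi_n$ the $1{}^3D_1$ amplitude in the $J/\psi$
($n=1$) or the $\psi'$ ($n=2$), so that $\xi_2=\sin\phi$ in the usual mixing
scheme~\cite{Rosner}. Higher ${}^3D_1$ components drop out by orthogonality.

Let $\omega_n=E_{1D}-E_{nS}$. Write the $nS$--$1D$ matrix elements of $r^ir^j$,
$\nabla^i\nabla^j$ and $rV'\hat r^i\hat r^j$ as $\sqrt{2/15}\,h^{ij}$ times $Q_n$, $P_n$
and $U_n$. In particular,
\begin{equation}
Q_n=\int_0^\infty\! dr\,r^4R_nR_D,\qquad
P_n=\int_0^\infty\! dr\,r^2\Big(R_n''-\frac{R_n'}{r}\Big)R_D .
\end{equation}
The symmetric traceless parts of these operators obey $[H,r^ir^j]=-4r^i\nabla^j/m$ and
$[H,r^i\nabla^j]=-2\nabla^i\nabla^j/m-rV'\hat r^i\hat r^j$. Hence the corresponding
element of $r^i\nabla^j$ is
\begin{equation}
-\int_0^\infty\! dr\,r^3R_n'R_D=\frac{m\omega_n}{4}Q_n,
\qquad\mbox{and}\qquad 2P_n+mU_n=\frac{m^2\omega_n^2}{4}Q_n .
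\label{hyper}
\end{equation}
Only two of the four overlap integrals of \cite{JSX} are therefore independent. With
$x=\omega_n/k$, the four are
\begin{equation}
J_1=-\frac{k^2Q_n}{4},\quad J_2=\frac x2J_1,\quad J_3=-\frac{P_n}{m^2},\quad
J_4=\frac{U_n}{2m}=J_3-\frac{x^2}{2}J_1 .
\label{Js}
\end{equation}

The spin matrix element of $\bm\sigma_1-\bm\sigma_2$ is $2{\bf e}^*$. The recoil term can
be rearranged with the identity
$(h{\bf u})\cdot({\bf v}\times{\bf w})+\mbox{cyclic}=0$, valid for traceless $h$. This
gives
\begin{equation}
{\cal M}=\frac{ee_ck}{2m}\sqrt{\frac2{15}}
\Big\{c_1({\bf e}^*\!\cdot{\bf b})\,\hat{\bf k}\cdot h\hat{\bf k}
+c_2(h\hat{\bf k})\cdot({\bf e}^*\!\times\bm\epsilon)
+c_3\,{\bf e}^*\!\cdot h{\bf b}\Big\},
\end{equation}
with $c_1=c_FJ_1$, $c_2=2\kappa J_2$ and $c_3=J_2+J_4-\kappa J_3-3\sqrt2c_F\xi_n$, in
agreement with \cite{JSX}. The three helicity amplitudes are $(2c_1-2c_2-c_3)/\sqrt6$,
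$-(c_2+c_3)/\sqrt2$ and $-c_3$. The $M1$, $E2$ and $M3$ amplitudes are their orthogonal
combinations $(2c_1-5c_2-10c_3)/\sqrt{60}$, $(2c_1-3c_2)/\sqrt{12}$ and $2c_1/\sqrt{15}$.
Inserting (\ref{Js}), we get
\begin{subequations}
\label{multipoles}
\begin{align}
a_1&=\frac{(2c_F-5c_Fx+5x^2)J_1-10(1-\kappa)J_3+30\sqrt2\,c_F\xi_n}{\sqrt{60}},\\
a_2&=\frac{2c_F-3\kappa x}{\sqrt{12}}J_1,\qquad a_3=\frac{2c_F}{\sqrt{15}}J_1 .
\end{align}
\end{subequations}
The widths to be compared are
\begin{equation}
\Gamma[\psi_n\gamma]=\frac{2\alpha e_c^2k^3}{75m^2}(a_1^2+a_2^2+a_3^2),\qquad
\Gamma[h_c\gamma]=\frac{8\alpha e_c^2k_h^3}{15}\,d^2,
\label{widths}
\end{equation}
where $d=\int dr\,r^3R_{1P}R_D$.

To bound $Q_n$, $P_n$ and $d$, we assume that $V$ is twice continuously differentiable
for $r>0$ and satisfies
\begin{equation}
V'>0,\qquad (r^2V')'\ge0,\qquad (V'/r)'\le0 .
\label{class}
\end{equation}
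The force thus falls no faster than the Coulomb force and grows no faster than the
oscillator force. Every positive combination of forces $r^{\nu-1}$ with $-1\le\nu\le2$
qualifies. This covers the Cornell, logarithmic and power-law potentials, though not
exponentially screened ones.

Let $H_l$ be the radial Hamiltonian in the $l$th partial wave, and $u_l$ its normalized
reduced ground state, with energy $E_l$. Define
\begin{equation}
u_l=r^{l+1}f_l,\qquad y_l=-f_l'/f_l,\qquad \Delta_P=E_1-E_0,\qquad \Delta_D=E_2-E_1 .
\end{equation}
Under (\ref{class}), $V=O(1/r)$ at the origin and $V=O(r^2)$ at infinity. So $f_l(0)>0$,
$y_l$ is bounded near the origin, and $u_l$ and $u_l'$ decay at least exponentially. No
boundary terms survive in what follows. An integration by parts gives, for a function
$F(r)$,
\begin{equation}
m\langle Fu_l|H_{l'}-E_l|Fu_l\rangle=\int dr\,u_l^2
\Big\{F'^2+\frac{l'(l'+1)-l(l+1)}{r^2}F^2\Big\}.
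\label{form}
\end{equation}
We shall often use Chebyshev's inequality: in any positive weight, two monotone functions
have nonnegative covariance if they vary in the same direction, and nonpositive covariance
otherwise.

The conditions (\ref{class}) pass to the wave functions in the form~\cite{BGM,CMS}
\begin{equation}
y_l>0,\qquad 0\le y_l'\le y_l/r .
\label{shape}
\end{equation}
We include a proof, dropping the index $l$. The function $r^{2l+2}f'$ vanishes at both
ends, and its derivative $m(V-E)r^{2l+2}f$ changes sign once, from negative to positive.
Thus $y>0$. Differentiating the Riccati equation $y'=y^2-(2l+2)y/r+m(E-V)$ gives
\begin{equation}
(u^2y')'=\frac{u^2}{r^2}\big[(2l+2)y-mr^2V'\big],\qquad
\big(u^2(ry'-y)\big)'=r^2u^2\Big[\frac{2y^2}{r^2}-\frac{mV'}{r}\Big].
\end{equation}
Suppose that $y'<0$ on a maximal interval, possibly unbounded. Then $u^2y'$ vanishes at
its ends, so the first bracket must be negative at some point and positive at a later one.
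But that bracket decreases on the interval, a contradiction. Likewise, on a maximal
interval where $ry'>y$, the second bracket increases although it would have to pass from
positive to negative. This proves (\ref{shape}).

The known level ordering~\cite{BGM} follows at once. For $A=d/dr-u_l'/u_l$ one has
$A^\dagger A=m(H_l-E_l)$ and $AA^\dagger=m(H_{l+1}-E_l)+2y_l'$. These operators share
their nonzero spectrum, and so
\begin{equation}
E_{2S}\ge E_{1P},\qquad E_{2P}\ge E_{1D}.
\label{order}
\end{equation}

It is convenient to express (\ref{shape}) through moments. For a pair $(l,l')$, let
$N_j=\int dr\,r^jf_lf_{l'}$ and $Y=y_l+y_{l'}$, and let $\langle\cdots\rangle_j$ be the
normalized average in the weight $r^jf_lf_{l'}$. Partial integration yields
\begin{equation}
\lambda_j\equiv\frac{jN_{j-1}}{N_j}=\langle Y\rangle_j,\qquad
\tau_j\equiv\frac{(j-1)N_{j-2}}{N_j}=\Big\langle\frac Yr\Big\rangle_j
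=\frac{\lambda_{j-1}\lambda_j}{j}.
\end{equation}
Since $Y$ is nondecreasing and $Y/r$ is nonincreasing, Chebyshev's inequality gives
\begin{equation}
\lambda_j\le\lambda_{j+1},\qquad \tau_j\ge\tau_{j+1},\qquad
\langle Y^2\rangle_j\le\lambda_j\lambda_{j+1}=(j+1)\tau_{j+1}.
\label{moments}
\end{equation}
The last relation is obtained by applying it to $Y$ and $Y/r$ in the weight
$r^{j+1}f_lf_{l'}$.

We now turn to the $J/\psi$ channel, and take the pair $(0,2)$. Write $\omega=\omega_1$
and $[F]=\int dr\,Fu_0u_2$, so that $Q_1=[r^2]=N_6$. The Wronskian
$w=u_0u_2'-u_2u_0'$ satisfies
\begin{equation}
w=(2/r+y_0-y_2)\,u_0u_2,\qquad w'=(6/r^2-m\omega)\,u_0u_2 .
\end{equation}
Both $w'$ and $(rw)'$ integrate to zero. Together with $[Y]=4[1/r]$, $[rY]=5[1]$ and
(\ref{hyper}), this gives
\begin{equation}
\tau_4=\frac{m\omega}{2},\qquad [y_2]=\Big[\frac6r-\frac{m\omega r}{2}\Big],\qquad
[ry_0]=[5-ry_2]=\frac{m\omega}{4}Q_1 .
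\label{wronsk}
\end{equation}
One more integration by parts gives $P_1=[y_0(5/r-y_2)]$.

Our first inequality ties the momentum-space integral to the position-space one:
\begin{equation}
\frac12\le\theta\le\frac45,\qquad
\theta\equiv\frac{8P_1}{m^2\omega^2Q_1}=\frac{J_1J_3}{2J_2^2}.
\label{theta}
\end{equation}
To prove it, use (\ref{wronsk}) to write
\begin{subequations}
\begin{align}
P_1-\frac{m^2\omega^2}{16}Q_1
&=\Big[\frac{y_0}{r}\Big(5-ry_2-\frac{m\omega r^2}{4}\Big)\Big],\label{thetaA}\\
P_1-\frac{m^2\omega^2}{10}Q_1
&=\Big[y_0\Big(\frac5r-y_2-\frac{2m\omega r}{5}\Big)\Big].\label{thetaB}
\end{align}
\end{subequations}
In (\ref{thetaA}) both factors are nonincreasing, and the second has zero mean by
(\ref{wronsk}). The right side is therefore nonnegative. In (\ref{thetaB}) the first
factor is positive and nondecreasing. The second is decreasing, and its integral is
$[m\omega r/10-1/r]=N_5(m\omega/10-\tau_5/4)$. This is not positive, because
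$5\tau_5=\lambda_4\lambda_5\ge\lambda_3\lambda_4=4\tau_4=2m\omega$. The right side of
(\ref{thetaB}) is therefore nonpositive, which completes the proof.

Neither constant in (\ref{theta}) can be improved. For the oscillator $y_0/r$ is
constant, and $\theta=1/2$. For the Coulomb potential $y_0$ and $y_2$ are constant, and
$\theta=4/5$. Table~\ref{tab1} shows where the five models of \cite{JSX} fall.

\begin{table}[tb]
\caption{\label{tab1} The ratio $\theta=J_1J_3/2J_2^2$ for $\eta_{c2}\to J/\psi\gamma$.
The five middle entries are formed from the integrals listed in Table I of \cite{JSX}.}
\begin{tabular}{c|ccccc|c}
\hline
Oscillator & Fulcher & BT & Cornell & NR & Screened & Coulomb\\
\hline
$1/2$ & 0.62 & 0.63 & 0.65 & 0.66 & 0.67 & $4/5$\\
\hline
\end{tabular}
\end{table}

The next step relates $Q_1$ to the $E1$ integral $d$. The radial equations imply
\begin{equation}
\big(r^4f_0f_1(y_0-y_1)\big)'=r^4f_0f_1\Big(\frac{2y_0}{r}-m\Delta_P\Big),\quad
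(u_1u_2'-u_2u_1')'=u_1u_2\Big(\frac4{r^2}-m\Delta_D\Big).
\end{equation}
Each differentiated quantity vanishes at both ends, and its derivative has the sign of a
nonincreasing function. Both quantities are thus nonnegative. It follows that
$ru_0/u_1=f_0/f_1$ is nonincreasing, while $ru_2/u_1$ is increasing. Chebyshev's
inequality in the weight $u_1^2$ then gives $Q_1\le d\int dr\,ru_0u_1$.

Equation (\ref{form}) supplies the two dipole sum rules
$m\langle ru_0|H_1-E_0|ru_0\rangle=3$ and $m\langle ru_2|E_2-H_1|ru_2\rangle=3$. All
$P$-wave states contribute nonnegatively to the first. By (\ref{order}), only the $1P$
state contributes positively to the second. We conclude that
\begin{equation}
Q_1^2\le\frac{3\,d^2}{m\Delta_P},\qquad d^2\ge\frac{3}{m\Delta_D}.
\label{Qd}
\end{equation}
The first relation is an equality for the oscillator. The second is the standard
sum-rule bound~\cite{Jackson}.

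The size of $Q_1$ is also confined by the levels alone:
\begin{equation}
\frac{90\,\Delta_D^2}{\omega_1^2}\,
\frac{\frac{3\pi}{4}\Delta_D-\omega_2}{\omega_1-\omega_2}
\le(m\omega_1Q_1)^2\le60 .
\label{Qbounds}
\end{equation}
For the upper bound, (\ref{wronsk}) and the Schwarz inequality give
$m\omega_1Q_1\le2\|2ry_0u_0\|$. Applying (\ref{moments}) to the pair $(0,0)$, for which
$N_2=1$, we have $\|2ry_0u_0\|^2=N_4\langle Y^2\rangle_4\le5\tau_4N_4=15$. The oscillator
again gives equality.

The lower bound takes longer. For the pair $(0,2)$, the relations
$\tau_6\le\tau_4=m\omega_1/2$ give
\begin{equation}
M\equiv[r^{-2}]=\frac{\tau_4\tau_6}{15}Q_1\le\frac{m^2\omega_1^2}{60}Q_1 ,
\label{M}
\end{equation}
so it suffices to bound $M=\langle u_0|rf_2\rangle$ from below. From now on the moments
refer to the pair $(2,2)$, for which $N_6=1$, and we put $\beta=m\Delta_D$. The operator
$m(E_2-H_0)$ has the eigenvalue $m\omega_1$ on $u_0$, and the rest of its spectrum lies at
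or below $m\omega_2$. By (\ref{form}), its expectation value in $rf_2=u_2/r^2$ is $2N_0$.
Hence
\begin{equation}
m(\omega_1-\omega_2)M^2\ge2N_0-m\omega_2N_2=N_2(2\tau_2-m\omega_2).
\label{gap}
\end{equation}

To fix the scale of $f_2$, consider $K=m(E_2-H_1)$. By (\ref{order}), $\beta$ is the only
positive point of its spectrum. Thus $K\le\beta$ and, as in Temple's argument,
$K^2\ge\beta K$. The function $\chi=r^2f_2$ has $\|\chi\|^2=N_4$ and satisfies
$K\chi=(Y/r)\chi$. Consequently $\langle\chi|K|\chi\rangle=\tau_4N_4$, and
$\|K\chi\|^2=N_2\langle Y^2\rangle_2\le3\tau_3N_2=\tau_3\tau_4N_4$. The two operator
inequalities become
\begin{equation}
\tau_4\le\beta\le\tau_3 .
\label{scale}
\end{equation}
Since $\lambda_3^2\ge\lambda_2\lambda_3\ge3\beta$, we may write $\lambda_3^2=3\beta s$
with $s\ge1$. Then $N_2=\lambda_3\lambda_4\lambda_5\lambda_6/360\ge\beta^2s^2/40$.

It remains to bound $\tau_2$. Let $g=Ce^{-cr^2}$ have the same zeroth and first moments as
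$f_2^2$. Unless the two functions coincide, $f_2^2-g$ changes sign at least twice. By
(\ref{shape}), $\ln(f_2^2/g)$ is convex in $r^2$, so the signs are $+,-,+$, with
crossings at some $r_1$ and $r_2$. Integrating $(r-r_1)(r-r_2)(f_2^2-g)\ge0$ gives
$N_0N_2\ge\pi N_1^2/2$, that is, $\tau_2\ge\pi\lambda_2^2/8\ge3\pi\beta/(8s)$. We also
have $\tau_2\ge\tau_3\ge\beta$. The right side of (\ref{gap}) is therefore at least
\begin{equation}
\frac{\beta^2s^2}{40}\Big\{2\beta\max\Big(1,\frac{3\pi}{8s}\Big)-m\omega_2\Big\}
\ge\frac{\beta^2}{40}\Big(\frac{3\pi}{4}\beta-m\omega_2\Big).
\end{equation}
The last step holds because $m\omega_2\le\beta$ by (\ref{order}), which makes the left
side nondecreasing in $s$. Combining this with (\ref{M}) and (\ref{gap}) proves
(\ref{Qbounds}).

The last ingredient of the $J/\psi$ amplitude is $\xi_1$. It is generated by the tensor
potential $V_T(r)S_{12}$, where
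$S_{12}=3\,\bm\sigma_1\cdot\hat{\bf r}\,\bm\sigma_2\cdot\hat{\bf r}
-\bm\sigma_1\cdot\bm\sigma_2$. One-gluon exchange gives $V_T=\alpha_s/(3m^2r^3)$. We allow
any function with
\begin{equation}
0\le V_T(r)\le\frac{\alpha_T}{3m^2r^3}.
\label{VT}
\end{equation}
On triplet states $S_{12}{\bf e}=2{\bf e}-6\hat{\bf r}\,\hat{\bf r}\cdot{\bf e}$, so
first-order perturbation theory yields $\xi_1=-\sqrt8\,[V_T]/\omega_1$. Returning briefly
to the pair $(0,2)$, we have $[r^{-3}]=\lambda_2M/2$ and
$\lambda_2^2\le\lambda_3\lambda_4=2m\omega_1$. With (\ref{M}), this gives
\begin{equation}
0\le-\xi_1\le\frac{\alpha_T}{90}\sqrt{m\omega_1^3}\;Q_1 .
\label{xi}
\end{equation}

For the $\psi'$ channel, the node of the $2S$ function rules out Chebyshev's inequality.
We use instead the Schwarz inequality in position and in momentum space, which gives
$Q_2^2\le\langle r^4\rangle$ and $P_2^2\le\langle p^4\rangle$, with averages in the $1D$
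state. For the pair $(2,2)$, (\ref{moments}) and (\ref{scale}) imply
\begin{equation}
\langle r^4\rangle=\frac{5040}{\lambda_7\lambda_8\lambda_9\lambda_{10}}
\le\frac{560}{\beta^2}.
\end{equation}
With $y=y_2$, the Riccati equation gives
$\langle p^4\rangle=\langle(y'+6y/r-y^2)^2\rangle$. Integrating $(u_2^2y^3)'$ and
$(u_2^2y^2/r)'$ shows that $2\langle y^4\rangle=\langle3y^2y'+6y^3/r\rangle$ and
$2\langle y^3/r\rangle=\langle2yy'/r+5y^2/r^2\rangle$. Therefore
\begin{equation}
\langle p^4\rangle=\Big\langle y'^2+\frac{3yy'}{r}+\frac{27y^2}{2r^2}
-\frac{y^2y'}{2}\Big\rangle
\le\frac{35}{2}\Big\langle\frac{y^2}{r^2}\Big\rangle
=\frac{35}{8}N_4\langle Y^2\rangle_4\le\frac{35}{8}\tau_5\tau_6\le\frac{35}{8}\beta^2,
\end{equation}
by (\ref{shape}), (\ref{moments}) and (\ref{scale}) in turn. For the $\psi'$ we thus have
\begin{equation}
|J_1|\le\sqrt{35}\,\frac{k^2}{m\Delta_D},\qquad
|J_3|\le\sqrt{\frac{35}{8}}\,\frac{\Delta_D}{m}.
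\label{J2S}
\end{equation}

To obtain numbers, we adopt the inputs of \cite{JSX}: $m=1.5$ GeV, $\kappa=0.074$,
$\alpha=1/137$ and $e_c=2/3$. As there, the photon momenta are the physical ones for a
mass of 3872 MeV, namely 698, 181 and 331 MeV for $J/\psi$, $\psi'$ and $h_c$. We do not
ask the potential to reproduce the masses exactly. We admit every potential obeying
(\ref{class}) whose spacings, in GeV, satisfy
\begin{equation}
0.42\le\Delta_P\le0.46,\qquad 0.27\le\Delta_D\le0.35,\qquad
0.14\le E_{2S}-E_{1P}\le0.20 .
\label{window}
\end{equation}
The measured spin-averaged masses, with the $1D$ level at 3872 MeV, give
$(0.457,0.347,0.149)$. The Cornell spectrum~\cite{Cornell} gives about $(0.43,0.29,0.16)$,
so the family is not empty.\footnote{A rescaling of $r$ changes $m$ while preserving both
the spectrum and (\ref{class}).} In (\ref{VT}) we take the generous value
$\alpha_T=0.75$.

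For the $J/\psi$, the window means $0.988<x<1.161$. Equation (\ref{multipoles}) then gives
\begin{equation}
0.98<a_2/a_3<1.01,\qquad 0.605<(a_2^2+a_3^2)/J_1^2<0.618 .
\end{equation}
The first relation explains the near equality of the $E2$ and $M3$ amplitudes, which was
noticed numerically in \cite{JSX}. The $M1$ amplitude is $a_1=GJ_1/\sqrt{60}$, where
\begin{equation}
G=2c_F-5c_Fx+5x^2\{1-(1-\kappa)\theta\}+t,\qquad t=\frac{30\sqrt2\,c_F\xi_1}{J_1}.
\end{equation}
By (\ref{theta}), $G-t$ lies between $2.148-5.37x+1.296x^2$ and $2.148-5.37x+2.685x^2$,
hence between $-2.34$ and $-0.46$. By (\ref{xi}),
\begin{equation}
0\le t\le\frac{4\sqrt2}{3}\,c_F\alpha_T\frac{\sqrt{m\omega_1^3}}{k^2}<2.79 .
\end{equation}
The tensor force thus always opposes the direct $M1$ amplitude, and $|G|<2.34$. The lowest
multipole carries less than 14\% of the width, and $a_1^2+a_2^2+a_3^2<0.71J_1^2$.

When (\ref{Qd}) is inserted in (\ref{widths}), the unknown integral $d$ cancels. We arrive
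at our main bound,
\begin{equation}
\frac{\Gamma[\eta_{c2}\to J/\psi+\gamma]}{\Gamma[\eta_{c2}\to h_c+\gamma]}
<0.71\times\frac{3k^7}{320\,m^3k_h^3\Delta_P}<1.05\times10^{-2}.
\label{main}
\end{equation}
The factor $k^7/k_h^3$ is practically the same at 3874 MeV. The five models of \cite{JSX}
give 0.53--0.69\% for this ratio, so covering the whole class costs only a factor of 1.5
over the largest of them.

The lower bound on $Q_1$ in (\ref{Qbounds}) increases with $\Delta_D$ and decreases with
$\Delta_P$ throughout (\ref{window}), at fixed $E_{2S}-E_{1P}$. It is smallest at the
corner $(0.46,0.27,0.14)$. Hence $2.94<Q_1<7.49$ GeV$^{-2}$, and
\begin{equation}
1.0~{\rm keV}<\Gamma[\eta_{c2}\to J/\psi+\gamma]<7.8~{\rm keV},\qquad
\Gamma[\eta_{c2}\to h_c+\gamma]>358~{\rm keV}.
\label{absolute}
\end{equation}
The lower limit on the $J/\psi\gamma$ width uses only $a_2$ and $a_3$, so it does not
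depend on (\ref{VT}).

For the $\psi'$ one has $0<x<1.161$, and so $|2c_F-5c_Fx+5x^2|<2.66$. Inserting
(\ref{J2S}) in (\ref{multipoles}) gives $|a_1|\le\sqrt{30}\,c_F(|\xi_2|+0.121)$ and
$(a_2^2+a_3^2)/(30c_F^2)\le J_1^2/50<0.005$. For large mixing the $S$-wave terms acquire a
factor of modulus at most one, which preserves these estimates. For any $\xi_2$, then,
\begin{equation}
\Gamma[\eta_{c2}\to\psi'+\gamma]<7.9\,\big\{(|\xi_2|+0.121)^2+0.005\big\}~{\rm keV}.
\label{psiprime}
\end{equation}
Table~\ref{tab2} lists the consequences. It includes both angles allowed by the leptonic
widths, the preferred $12^\circ$ and the alternative $-27^\circ$~\cite{Rosner}. These
limits are necessarily weaker than the individual model values, which are 0.49--0.56 keV
at $12^\circ$~\cite{JSX}.

\begin{table}[tb]
\caption{\label{tab2} Upper bounds for $\eta_{c2}\to\psi'\gamma$, valid for all potentials
obeying (\ref{class}) and (\ref{window}).}
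\begin{tabular}{c|ccc}
\hline
$|\phi|$ & $\Gamma[\psi'\gamma]$ (keV) & $\Gamma[\psi'\gamma]/\Gamma[h_c\gamma]$ &
$\Gamma[\psi'\gamma]/\Gamma[J/\psi\gamma]$\\
\hline
$0^\circ$  & 0.16 & $4.4\times10^{-4}$ & 0.16\\
$12^\circ$ & 0.90 & $2.5\times10^{-3}$ & 0.90\\
$27^\circ$ & 2.7  & $7.5\times10^{-3}$ & 2.7\\
\hline
\end{tabular}
\end{table}

We can now confront the $B$-decay data. After the central value of the open-charm mode is
subtracted, (\ref{Pdata}) leaves at most $1.63\times10^{-4}$ for ${\cal P}[h_c\gamma]$.
The $\eta_{c2}$ contributions are then limited to
\begin{subequations}
\begin{align}
{\cal P}_{\eta_{c2}}[\psi'\gamma]&\lesssim4.1\times10^{-7},\qquad|\phi|\le12^\circ,\\
{\cal P}_{\eta_{c2}}[J/\psi\gamma]&\lesssim1.7\times10^{-6}.
\end{align}
\end{subequations}
No value of the total width is needed. The first limit is a tenth of the observed signal,
and rises to 30\% at $|\phi|=27^\circ$. To come within one standard deviation of that
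signal would take $|\xi_2|>0.8$, that is, a $\psi'$ which is mostly $D$ wave. The
conclusion of \cite{JSX} therefore holds for the entire class of potentials and for any
credible mixing.

The second limit is about 70\% of the observed $J/\psi\gamma$ signal. In view of the
experimental errors, it does not exclude the two-state proposal. However, if the
$\eta_{c2}$ supplies even half of this signal, (\ref{main}) requires
${\cal P}[h_c\gamma]\gtrsim1.2\times10^{-4}$. That is three times the limit
$3.7\times10^{-5}$ which Belle has set for masses between 3795 and 3845
MeV~\cite{Belle20}. It would be valuable to extend that search to 3874 MeV.

A sharper test, independent of how the $\eta_{c2}$ is produced in $B$ decay, comes from
$e^+e^-$ annihilation. States of different spin do not interfere after integration over the
decay angles. Each measured ${\cal R}$ is thus an average of the ratios of the two states,
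weighted by their $J/\psi\gamma$ yields. For $|\phi|\le12^\circ$ the $\eta_{c2}$ ratio is
below ${\cal R}_B$, by Table~\ref{tab2}, so the $1^{++}$ ratio is at least ${\cal R}_B$.
If $z$ is the $\eta_{c2}$ share of the $J/\psi\gamma$ yield at BESIII, it follows that
${\cal R}_{ee}\ge(1-z){\cal R}_B$. The values in (\ref{Rdata}) then demand $z>0.64$.

BESIII finds the $J/\psi\gamma$ yield to be $0.79\pm0.28$ times the $J/\psi\pi^+\pi^-$
yield~\cite{BES20}. Neglecting differences of acceptance, (\ref{main}) implies
\begin{equation}
\frac{\sigma[e^+e^-\to\gamma\eta_{c2}\to\gamma\gamma h_c]}
{\sigma[e^+e^-\to\gamma X\to\gamma J/\psi\pi^+\pi^-]}
>95\times0.64\times(0.79\pm0.28)=48\pm17 .
\label{test}
\end{equation}
The denominator is about 0.27 pb near $\sqrt s=4.23$ GeV~\cite{BES14}, so at central
values the numerator must be about 13 pb or more. For comparison, BESIII has already
observed $e^+e^-\to\eta h_c$ at this energy~\cite{BES17}, which feeds the same
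$\gamma\gamma h_c$ final state with about 4 pb.

The scope of these statements should be kept in mind. The inequalities (\ref{theta}),
(\ref{Qd}), (\ref{Qbounds}) and (\ref{J2S}) are exact for the Schr\"odinger problem. The
widths are of leading order, and we have not bounded the corrections of relative order
$v^2\approx0.3$. The ceiling in (\ref{main}) scales as $m^{-3}$, and becomes 1.6\% for
$m=1.3$ GeV. We have also not bounded photon emission from virtual charmed mesons, or
nonperturbative $1/m^3$ operators beyond (\ref{operator}). If the $h_c\gamma$ peak proved
no larger than the $J/\psi\pi^+\pi^-$ peak, such effects would have to raise (\ref{main})
some fiftyfold to save the two-state proposal.

Finally, our bounds apply to two states that are already known, the $\psi_2(3823)$ and the
$\psi_3(3842)$. The operator (\ref{operator}) also governs ${}^3D_J\to\eta_c\gamma$, where
the spinless final state selects the multipole of order $J$. The width is given by
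(\ref{widths}) with the sum of squares replaced by $5a_J^2/(2J+1)$, and no $S$--$D$ mixing
enters for $J=2,3$. With $k=747$ and 763 MeV, (\ref{Qbounds}) gives
\begin{equation}
0.8<\Gamma[\psi_2\to\eta_c+\gamma]<5.6~{\rm keV},\qquad
0.6<\Gamma[\psi_3\to\eta_c+\gamma]<4.5~{\rm keV}.
\end{equation}
The ratio of these two widths is 1.2, whatever the potential. Either decay would measure
$Q_1$ directly.

In summary, we have bounded the leading-order radiative widths of the $\eta_{c2}$ for all
potentials between the Coulomb and oscillator forms that have charmonium-like level
spacings. The $\eta_{c2}$ cannot account for the $\psi'\gamma$ signal of the $X(3872)$
unless the $\psi'$ is mostly $D$ wave. It can contribute substantially to the
$J/\psi\gamma$ signal only if that contribution comes with an $h_c\gamma$ signal about a
hundred times larger, or more. A search for $e^+e^-\to\gamma\gamma h_c$ with the
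$h_c\gamma$ mass near 3874 MeV should therefore decide whether a conventional $\eta_{c2}$
lies behind the disagreement between LHCb and BESIII.

\end{document}
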